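\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sus}{\mathsf{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Where Turing and Kleene part ways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function on the reals can be given to an algorithm via a \emph{code}, as in Turing's framework, or as an \emph{oracle}, as in Kleene's schemes S1-S9. Normann and Sanders have shown by example that this can make an enormous difference, the \emph{Jordan decomposition theorem} being a case in point. We determine exactly when the two approaches agree, for all analytic tasks with numerical answers on functions of Baire class~1. Such a task can be performed by Kleene's quantifier $\exists^{2}$ if and only if it has no \emph{blind spot}, a purely topological obstruction. If it has one, then no functional of type two performs it, even with the help of a total countably based functional of type three, and every solution computes one fixed hard functional. For tasks defined on all functions of bounded variation we obtain a zero-one law: relative to a real parameter, each is either computable in $\exists^{2}$ or equivalent to the Jordan decomposition theorem. The main theorem fails for Baire class~2.
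\end{abstract}

\maketitle

\section{Introduction: Baire, Jordan, Turing, and Kleene}\label{intro}
In short, we determine when the \emph{Turing and Kleene approaches} to computing with functions of \emph{Baire class 1} agree. We deduce that the \emph{Jordan decomposition theorem} is the only source of disagreement for definable problems posed on all functions of \emph{bounded variation}. This section gives the background and states the results informally; the precise definitions are in Section~\ref{prelim}.

\medskip

First of all, a Turing machine (\cite{tur}) can only work with a function $f:[0,1]\to\R$ if $f$ is coded by a real. An algorithm in the sense of Kleene's S1-S9 (\cite{kleene}) receives $f$ itself and may ask for its values. Normann and Sanders ask in \cite{NS1} whether these approaches differ significantly. They show that they do for Jordan's theorem that a function of bounded variation is a difference of monotone functions (\cite{jordan}). On codes, the decomposition is computable in Kleene's quantifier $\exists^{2}$. By contrast, a \emph{Jordan realiser}, which produces the decomposition from $f$ itself, is not computable in any functional of type two.

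\medskip

Secondly, many more problems have since been classified, one at a time, for regulated, semi-continuous, and ambivalent functions (\cite{NS2,NS3,NS4}). Two patterns have emerged. Problems tend to be either computable in $\exists^{2}$ or beyond all the usual comprehension functionals, a phenomenon Sanders calls the \emph{abyss} (\cite{abyss}). Moreover, hard problems about bounded variation tend to fall into two large \emph{clusters} of equivalent problems (\cite{NS2}). These are represented by the Jordan realisers and by the \emph{weak} Jordan realisers, which also receive the total variation as input. This suggests the following questions.
\begin{center}
\emph{Which problems can be solved without codes?}

\emph{Is the abyss really empty, and why do these two clusters keep appearing?}
\end{center}

\medskip

Thirdly, we answer these questions for \emph{analytic tasks}. The inputs of such a task are Baire 1 functions together with real parameters, the answers are natural numbers, and the wrong answers form an analytic set in the codes. This covers all Borel operations with real values on the functions of bounded variation, the regulated functions, or the bounded semi-continuous functions. A \emph{blind spot} of a task is a function $h$, possibly not itself an input, such that no countable set of values of $h$ guarantees any answer to be right.

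\begin{thm}\label{first}
For an analytic task, exactly one of the following holds.
\begin{itemize}
\item The task has no blind spot. It can be performed using $\exists^{2}$ and the real parameters that occur in its definition.
\item The task has a blind spot. It cannot be performed using a functional of type two and a total countably based functional of type three. Every functional performing it computes the functional $\E$ of Definition~\ref{evade}, given $\exists^{2}$ and a real.
\end{itemize}
\end{thm}

Thus, an oracle like the Suslin functional never helps with such a task. For bounded variation we can say much more.

\begin{thm}\label{second}
Modulo $\exists^{2}$ and a real parameter, the following hold.
\begin{itemize}
\item An analytic task defined on all functions of bounded variation, or on all regulated functions, is either computable or equivalent to the Jordan realisers.
\item A single-valued analytic task that receives a function together with its finite total variation is either computable or equivalent to the weak Jordan realisers.
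\end{itemize}
\end{thm}

Normann and Sanders also ask which hard functional from ordinary mathematics is the weakest, and they propose the uncountability of $\R$ as the source of a candidate (\cite[\S3.4]{NS1}). We show that every hard analytic task on regulated functions does compute one of their \emph{weak Cantor realisers}, given a real parameter.

\medskip

Fourthly, the model for Theorem~\ref{first} is Grilliot's theorem that an effectively discontinuous functional of type two computes $\exists^{2}$ (\cite{grilliot}). The closest earlier work at type three is due to Hartley (\cite{hartley1,hartley2}). He shows that, under the continuum hypothesis, a \emph{total} functional that is not countably based computes $\exists^{3}$ from some functional of type two. The argument showing that blind spots are an obstruction (Lemma~\ref{support}) is the one used for the functional $\Omega_{1}$ in \cite{NS2}. Our main contribution is the converse, namely an algorithm that succeeds whenever this obstruction is absent. The use of infinitely often equal sequences in Section~\ref{weakest} is borrowed from the combinatorics of Baire category (\cite{barto}).

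\medskip

Finally, our results have limits. They do not cover problems that ask for one \emph{real} number among many, like a point of continuity. We show in Section~\ref{limits} that this restriction is necessary, as are the restrictions to Baire class 1 and to definable tasks.

\section{Preliminaries}\label{prelim}
\subsection{Kleene's higher-order computability theory}
We work in $\mathsf{ZFC}$, and `computable' refers to S1-S9 (\cite{kleene}, \cite[Ch.\ 5]{LN}). As in \cite{NS1,NS2}, an oracle $\Psi$ of type three may be partial: a call to $\Psi$ terminates exactly when its argument is total and belongs to the domain of $\Psi$. The quantifier $\exists^{2}$ decides whether an element of $\N^{\N}$ has a zero, and the Suslin functional $\Sus^{2}$ decides $\Sigma^{1}_{1}$-formulas. We also call elements of $\N^{\N}$ reals. The following facts are classical (\cite{gandy,LN,sacks}).
\begin{enumerate}
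\item[(K1)] The reals computable in $\exists^{2}$ and a real $c$ are the $\Delta^{1}_{1}(c)$-reals. The relations on reals that are semi-computable in $\exists^{2}$ and $c$ are the $\Pi^{1}_{1}(c)$-relations. Every Borel function is computable in $\exists^{2}$ and a real.
\item[(K2)] (Gandy selection) Let $P(n,\vec a)$ be semi-computable in $\exists^{2}$, where $n\in\N$ and the arguments $\vec a$ have type at most two. There is a partial functional $\nu$, computable in $\exists^{2}$, such that $P(\nu(\vec a),\vec a)$ holds whenever $(\exists n)P(n,\vec a)$ does.
\item[(K3)] (Kleene's basis theorem) Every non-empty $\Sigma^{1}_{1}(c)$-set of reals has an element computable in $\Sus^{2}$ and $c$.
\end{enumerate}
We identify $f:[0,1]\to\R$ with the object of type two that tells, given $q\in\Q$ and a name of $t\in[0,1]$, whether $f(t)>q$. In the presence of $\exists^{2}$, this is interchangeable with the usual representation. Sets are given by their characteristic functions.

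\subsection{Some higher-order notions}
\subsubsection{Some higher-order functionals}
We write $V_{0}^{1}(f)$ for the total variation of $f$ and $BV$ for the class of those $f$ for which it is finite. A function is \emph{regulated} if it has finite one-sided limits everywhere. Functions in $BV$ are regulated, and regulated functions have only countably many discontinuities.

\begin{defi}[\cite{NS1,NS2}]~
\begin{itemize}
\item A \emph{Jordan realiser} maps $f\in BV$ to two non-decreasing functions with difference $f$. A \emph{weak} Jordan realiser does so given $f$ and $V_{0}^{1}(f)$.
\item A \emph{weak Cantor realiser} maps $A\subset[0,1]$ and $Y:[0,1]\to\N$, where $Y$ is a bijection from $A$ to $\N$, to a point of $[0,1]\setminus A$.
\item The functional $\Omega_{b}$ decides whether a set $X\subset2^{\N}$ with at most one element is empty. The functional $\Omega_{1}$ maps a singleton $X\subset 2^{\N}$ to its element.
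\end{itemize}
\end{defi}
We use the following results of Normann and Sanders, both modulo $\exists^{2}$.
\begin{enumerate}
\item[(J1)] One can compute a list containing the discontinuities of a monotone function. Hence a Jordan realiser computes such a list for any $f\in BV$ (\cite[Lemma 3.3 and Theorem 3.4]{NS1}).
\item[(J2)] Every Jordan realiser computes $\Omega_{b}$, and $\Omega_{b}$ computes a Jordan realiser (\cite{NS2}).
\end{enumerate}

\begin{defi}[\cite{hartley1,NS2}]
A possibly partial functional $\Psi$ of type three is \emph{countably based} if every $G$ in its domain has a countable \emph{support} $B\subset\N^{\N}$. This means that $\Psi(G')=\Psi(G)$ for all $G'$ in the domain that agree with $G$ on $B$.
\end{defi}

The following functional will serve as our common lower bound.
\begin{defi}\label{evade}
For $y\in\N^{\N}$, put $N_{y}:=\{a\in\N^{\N}:(\forall n)(a(n)\ne y(n))\}$. The functional $\E$ is defined on the sets $N_{y}$ by $\E(N_{y}):=y$.
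\end{defi}
Note that $y$ is computable from the set $N_{y}$ and any one element $a\in N_{y}$. Indeed, $y(n)$ is the unique $j$ such that changing $a(n)$ to $j$ takes $a$ out of $N_{y}$.

\subsubsection{Some higher-order definitions}
A \emph{code} is a sequence $p=(p_{k})_{k\in\N}$ of rational polynomials that converges pointwise on $[0,1]$. We write $f_{p}$ for its limit. By Weierstrass' approximation theorem, the functions $f_{p}$ are exactly the Baire 1 functions.

\begin{defi}[Tasks]~
\begin{itemize}
\item A \emph{task} consists of a set $\D$ of \emph{inputs} $(f,x)$, with $f$ of Baire class 1 and $x\in\N^{\N}$, and a set $\W\subseteq\D\times\N$. If $(f,x,n)\in\W$, the answer $n$ is \emph{wrong} for $(f,x)$; otherwise it is \emph{right}. Each input must have a right answer.
\item A \emph{realiser} for the task is a map $\Phi:\D\to\N$ that only gives right answers.
\item The task is $\Sigma^{1}_{1}(c)$ if $\W=\{(f_{p},x,n):(p,x,n)\in W\}$ for a $\Sigma^{1}_{1}(c)$-set $W$ of triples whose first entries are codes. It is \emph{analytic} if it is $\Sigma^{1}_{1}(c)$ for some $c$. Classes of functions, or of inputs, are called $\Sigma^{1}_{1}(c)$ or analytic in the same way.
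\item An \emph{operation} is a map $\Phi:\D\to\{0,1\}$, viewed as the task for which $\Phi(f,x)$ is the only right answer.
\end{itemize}
\end{defi}
Maps with values in $\R$, in $\N^{\N}$, or in the real functions count as operations: one includes in $x$ the argument, if any, and the position of the required bit. The next lemma says that analytic tasks are easy in the Turing approach, and that the converse holds for operations on analytic classes.

\begin{lemma}\label{codes}~
\begin{enumerate}
\item For a $\Sigma^{1}_{1}(c)$-task, $\exists^{2}$ and $c$ compute a right answer for an input $(f,x)$ from $x$ and any code of $f$.
\item Let $\Phi$ be an operation on a $\Sigma^{1}_{1}(c)$-class of inputs. If $\exists^{2}$ and $c$ compute $\Phi(f,x)$ from $x$ and any code of $f$, then $\Phi$ is $\Sigma^{1}_{1}(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For codes $p,q$, we have $f_{p}\ne f_{q}$ if and only if, for some $m$ and some rational $\eps>0$, the set $\{t\in[0,1]:(\forall k\geq m)(|p_{k}(t)-q_{k}(t)|\geq\eps)\}$ is non-empty. By compactness, this condition is arithmetical. Hence `$n$ is right for $(f_{p},x)$' is $\Pi^{1}_{1}(c)$ for arbitrary codes $p$, and (1) follows from (K1) and (K2). For (2), the statement that the computation on $(p,x)$ does not return $n$ is $\Sigma^{1}_{1}(c)$ by (K1).
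\end{proof}

A \emph{table} for a regulated function $f$ is a sequence $(d_{j},f(d_{j}))_{j\in\N}$ in which the $d_{j}$ include the rationals in $[0,1]$ and the discontinuities of $f$. The piecewise linear interpolants of the initial parts of a table converge pointwise to $f$. Hence $\exists^{2}$ turns tables into codes.

Being a table for some regulated function is arithmetical: for each $\eps>0$, finitely many $d_{j}$ must cut $[0,1]$ into open intervals on which the listed values vary by at most $\eps$. The variation can also be read off from a table. So the regulated functions and $BV$ are $\Sigma^{1}_{1}$-classes. The same holds for the bounded semi-continuous functions, which have monotone and uniformly bounded codes. On $BV$, the supremum, the integral, and the canonical Jordan decomposition are $\Sigma^{1}_{1}$-operations, and finding an upper bound is a $\Sigma^{1}_{1}$-task.

Our central notion makes no reference to computability.
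\begin{defi}[Blind spot]
Let $h:[0,1]\to\R$ be \textbf{any} function and let $x\in\N^{\N}$. The pair $(h,x)$ is a \emph{blind spot} of a task if for every countable $D\subset[0,1]$ and every $n\in\N$, there is an input $(f,x)$ such that $f=h$ on $D$ and $n$ is wrong for $(f,x)$.
\end{defi}
For instance, the zero function is a blind spot for the supremum on $BV$, while the integral on $BV$ has none.

\section{Main results}\label{main}
We proceed as follows.
\begin{itemize}
\item We state the main theorem and show that blind spots make a task hard (Section~\ref{state}).
\item We give an algorithm for all tasks without blind spots (Section~\ref{sieve}).
\item We compute $\E$ from any task with a blind spot (Section~\ref{weakest}).
\item We derive the zero-one laws for Jordan realisers (Section~\ref{jordan}) and treat pointwise compact classes (Section~\ref{compact}).
\item We show that our hypotheses are needed (Section~\ref{limits}).
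\end{itemize}

\subsection{Blind spots and hardness}\label{state}
The precise form of Theorem~\ref{first} is as follows.
\begin{thm}\label{mainthm}
For a $\Sigma^{1}_{1}(c)$-task, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a functional computable in $\exists^{2}$ and $c$, defined on all pairs $(g,x)$ with $g:[0,1]\to\R$, whose restriction to the inputs is a realiser.
\item[(b)] Some realiser is computable in a functional of type two.
\item[(c)] Some realiser is computable in a functional of type two and a total countably based functional of type three.
\item[(d)] The task has no blind spot.
\item[(e)] The task has no blind spot $(h,x)$ with $h$ of Baire class 1.
\end{enumerate}
If these conditions fail, then every realiser computes $\E$, given $\exists^{2}$ and a fixed real that is computable in $\Sus^{2}$ and $c$.
\end{thm}
In view of Lemma~\ref{codes}, this yields an exact comparison of the two approaches.
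\begin{cor}
An operation on a $\Sigma^{1}_{1}$-class is computable in $\exists^{2}$ if and only if $\exists^{2}$ computes it on codes and it has no blind spot.
\end{cor}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are trivial. For (c)$\Rightarrow$(d) we need the following lemma, the idea of which comes from \cite{hartley1,NS2}.

\begin{lemma}\label{support}
Consider a computation $\{e\}(\Psi,F,H,\vec a)$, where $\Psi$ is countably based, $F$ and $H$ have type two, and the arguments $\vec a$ have type at most one.
\begin{enumerate}
\item If it has value $n$, there is a countable $B\subset\N^{\N}$ such that, for every $H'$ agreeing with $H$ on $B$, the computation $\{e\}(\Psi,F,H',\vec a)$ is undefined or has value $n$.
\item If it is undefined and $\Psi$ is total, there is a countable $B\subset\N^{\N}$ such that $\{e\}(\Psi,F,H',\vec a)$ is undefined for every $H'$ agreeing with $H$ on $B$.
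\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction on the computation. If there are finitely many immediate subcomputations, take the union of their sets. If the last step applies $F$ or $H$ to $y=\lambda k.\{d\}(k,\dots)$, take $\{y\}$ together with the sets for all $\{d\}(k,\dots)$. If it applies $\Psi$ to $G=\lambda y.\{d\}(y,\dots)$, take the union of the sets for $\{d\}(y,\dots)$, with $y$ ranging over a countable support of $G$. In each case, if the computation terminates for $H'$, then so do its immediate subcomputations. The selected ones keep their values, so the result is the same.

For (2), note that $\Psi$ is total. So an undefined computation is either ill-formed, irrespective of $H$, or has an undefined immediate subcomputation. Choose a sequence $\sigma_{0},\sigma_{1},\dots$ of undefined computations accordingly, starting from the given one and stopping only at an ill-formed one. The fact that $\sigma_{k}$ calls $\sigma_{k+1}$ depends on $H$ through at most one terminating side computation, namely the inner one in a composition or a recursion step. Let $B$ be the union of the sets that (1) provides for these side computations.

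Suppose that $\sigma_{0}$ terminates for some $H'$ agreeing with $H$ on $B$. By induction, each $\sigma_{k+1}$ is then a terminating immediate subcomputation of $\sigma_{k}$ for $H'$. This is impossible, as terminating computations are well-founded and not ill-formed.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(d)} in Theorem~\ref{mainthm}]
Run the given algorithm on an arbitrary pair $(h,x)$. Let $B$ be as in Lemma~\ref{support} and let $D$ be the countable set of points of $[0,1]$ named in $B$. The algorithm terminates on all inputs. So if it returns $n$ on $(h,x)$, then $n$ is right for every input $(f,x)$ with $f=h$ on $D$. If it is undefined on $(h,x)$, then there is no such input. In neither case is $(h,x)$ a blind spot.
\end{proof}

The same argument shows that $\E$ is not computable in oracles as in (c). Indeed, take the empty set for $H$ and let $B\subseteq\{a_{0},a_{1},\dots\}$. If $y(n+1)=a_{n}(n+1)$ for all $n$, then $N_{y}\cap B=\emptyset$, whatever the value of $y(0)$.

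\subsection{Computing realisers from $\exists^{2}$}\label{sieve}
We now prove (e)$\Rightarrow$(a). The idea is to keep a tree of candidate codes and to prune it by evaluating the input at points where two parts of the tree disagree.

\medskip

First of all, fix a $\Sigma^{1}_{1}(c)$-task, given by the set $W$. By the normal form for $\Sigma^{1}_{1}$-formulas, there are trees $T_{x}$, computable uniformly in $x$ and $c$, with nodes of the form
\[
\langle n,(p_{0},w_{0}),\dots,(p_{k-1},w_{k-1})\rangle,
\]
such that $(p,x,n)\in W$ if and only if $\langle n,(p_{0},w_{0}),(p_{1},w_{1}),\dots\rangle$ is a path of $T_{x}$ for some $w\in\N^{\N}$. We may assume that $T_{x}$ contains all nodes $\langle n\rangle$, which we call \emph{roots}. Let $\pi_{u}$ be the last polynomial in the node $u$, or $0$ if there is none. For every path $z$, the polynomials $\pi_{\overline{z}k}$ converge pointwise to a function $f_{z}$, and we have:
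\begin{equation}\label{paths}
(f,x,n)\in\W\ \text{ if and only if }\ f=f_{z}\text{ for some path $z$ of $T_{x}$ through }\langle n\rangle.
\end{equation}
For $S\subseteq T_{x}$, $s\in T_{x}$, and $r\in\Q$, define the compact sets
\begin{align*}
L^{-}(S,s,r)&:=\{t\in[0,1]:\pi_{u}(t)\leq r\text{ for all $u\in S$ with $u\supseteq s$}\},\\
L^{+}(S,s,r)&:=\{t\in[0,1]:\pi_{u}(t)\geq r\text{ for all $u\in S$ with $u\supseteq s$}\}.
\end{align*}
A \emph{test} is a tuple $\tau=(s,s',r,r')$ with $s,s'\in T_{x}$ and rationals $r<r'$. We put
\[
K_{\tau}(S):=L^{-}(S,s,r)\cap L^{+}(S,s',r').
\]
By compactness, we have the following crucial equivalence:
\begin{equation}\label{finite}
K_{\tau}(S)\ne\emptyset\ \text{ if and only if $S$ includes no finite set $E$ with }K_{\tau}(E)=\emptyset.
\end{equation}
In particular, $\exists^{2}$ decides from $S$ whether $K_{\tau}(S)$ is non-empty, and finds its least element if it is.

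\begin{defi}
A set $S\subseteq T_{x}$ is \emph{balanced} if it is a tree without leaves and $K_{\tau}(S)=\emptyset$ for every test $\tau=(s,s',r,r')$ with $s,s'\in S$. It is \emph{full} if it contains all roots.
\end{defi}

Secondly, we describe the algorithm.
\begin{thm}\label{algo}
If no $T_{x}$ has a full balanced subtree, then \textup{(a)} holds.
\end{thm}
\begin{proof}
Let $g:[0,1]\to\R$ and $x$ be arbitrary. In this proof, `computable' means computable in $g$, $x$, $c$, and $\exists^{2}$, always uniformly in these. Put $S_{0}:=T_{x}$ and take intersections at limit ordinals. We obtain $S_{\alpha+1}$ from $S_{\alpha}$ by deleting the following nodes.
\begin{enumerate}
\item[(R1)] Every node that has an initial segment outside $S_{\alpha}$.
\item[(R2)] Every node that has no immediate successor in $S_{\alpha}$.
\item[(R3)] For every test $\tau=(s,s',r,r')$ with $K_{\tau}(S_{\alpha})\ne\emptyset$, writing $t:=\min K_{\tau}(S_{\alpha})$: the node $s$ if $g(t)>r$, and the node $s'$ otherwise.
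\end{enumerate}
The step from $S_{\alpha}$ to $S_{\alpha+1}$ is computable. By the recursion theorem, $S_{\alpha}$ is computable from any well-ordering of a subset of $\N$ of order type $\alpha$.

\begin{claim}\label{sound}
If $z$ is a path of $T_{x}$ with $f_{z}=g$, then no initial segment of $z$ is ever deleted.
\end{claim}
To see this, assume that all initial segments of $z$ lie in $S_{\alpha}$. Then (R1) and (R2) delete none of them. Let $\tau$ and $t$ be as in (R3). If $s\subset z$, then $g(t)=\lim_{k}\pi_{\overline{z}k}(t)\leq r$, so the first case of (R3) does not apply. If $s'\subset z$, then $g(t)\geq r'>r$, so the second case does not apply. Claim~\ref{sound} follows by induction on $\alpha$.

\medskip

Let $\kappa$ be the least ordinal that is not the order type of a computable well-ordering of a subset of $\N$. This is a limit ordinal.
\begin{claim}\label{bound}
Let $(E_{k})_{k}$ be a computable, finite or infinite, sequence of subsets of $T_{x}$, none of which is included in $S_{\kappa}$. Then there is $\beta<\kappa$ such that no $E_{k}$ is included in $S_{\beta}$.
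\end{claim}
For the proof, consider the relation `$e$ is an index of a computable well-ordering whose order type $\alpha$ satisfies $E_{k}\not\subseteq S_{\alpha}$'. It is semi-computable: compute the relation with index $e$, verify that it is a well-ordering using (K1), and then compute $S_{\alpha}$. As $\kappa$ is a limit, there is such an $e$ for every $k$. Gandy selection provides a computable map $k\mapsto e_{k}$. The sum of the well-orderings with indices $e_{k}$ is computable, and its order type $\beta$ is as required.

\begin{claim}\label{closed}
The set $S_{\kappa}$ is balanced.
\end{claim}
By (R1), $S_{\kappa}$ is a tree. Suppose that $u$ has no immediate successor in $S_{\kappa}$. Apply Claim~\ref{bound} to the singletons of the immediate successors of $u$ in $T_{x}$. We obtain $\beta<\kappa$ such that $u\notin S_{\beta+1}$ by (R2), whence $u\notin S_{\kappa}$.

Next, suppose that $K_{\tau}(S_{\kappa})\ne\emptyset$ for $\tau=(s,s',r,r')$. By \eqref{finite}, Claim~\ref{bound} applies to a list of all finite $E\subseteq T_{x}$ with $K_{\tau}(E)=\emptyset$. By \eqref{finite} again, we obtain $\beta<\kappa$ with $K_{\tau}(S_{\beta})\ne\emptyset$. Then (R3) ensures that $s$ or $s'$ is outside $S_{\beta+1}$, and hence outside $S_{\kappa}$. This proves Claim~\ref{closed}.

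\medskip

By assumption, $S_{\kappa}$ is not full. So there is a pair $(e,n)$ such that $e$ is an index of a computable well-ordering whose order type $\beta$ satisfies $\langle n\rangle\notin S_{\beta}$. This property of $(e,n)$ is semi-computable, as before. We find such a pair by Gandy selection and output $n$. This algorithm terminates for all $g$ and $x$. If $(g,x)$ is an input, then $n$ is right by \eqref{paths} and Claim~\ref{sound}.
\end{proof}

Thirdly, the paths of a balanced tree obey a zero-one law. We write $[S]$ for the Polish space of paths of $S$.
\begin{lemma}\label{generic}
Let $S\subseteq T_{x}$ be non-empty and balanced. For $t\in[0,1]$, put
\[
A^{\pm}(t):=\{r\in\Q:(\exists s\in S)(t\in L^{\pm}(S,s,r))\}.
\]
Then $\sup A^{+}(t)$ and $\inf A^{-}(t)$ are the same real number $h_{S}(t)$, and $f_{z}(t)=h_{S}(t)$ for comeagre many $z\in[S]$. The function $h_{S}$ is of Baire class 1 and is computable in $S$ and $\exists^{2}$. If $S$ is full, then $(h_{S},x)$ is a blind spot.
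\end{lemma}
\begin{proof}
Fix $t$ and suppose that $\{z\in[S]:f_{z}(t)<r\}$ is non-meagre. This set is covered by the closed sets $\{z\in[S]:(\forall k\geq m)(\pi_{\overline{z}k}(t)\leq r)\}$ for $m\in\N$. So one of the latter contains all paths of $S$ through some $s\in S$, and we may take $s$ of length at least $m$. As $S$ has no leaves, it follows that $t\in L^{-}(S,s,r)$, so that $r\in A^{-}(t)$. Likewise, if $\{z\in[S]:f_{z}(t)>r\}$ is non-meagre, then $r\in A^{+}(t)$.

By the Baire category theorem, $A^{+}(t)$ and $A^{-}(t)$ are therefore non-empty. As $S$ is balanced, $a:=\sup A^{+}(t)$ is at most $b:=\inf A^{-}(t)$. By the previous paragraph, $b\leq f_{z}(t)\leq a$ for comeagre many $z$. Hence $a=b$, and this is the value of $f_{z}(t)$ for comeagre many $z$.

The definition of $h_{S}$ is arithmetical in $S$. The sets $\{h_{S}<r\}$ and $\{h_{S}>r\}$ are countable unions of sets of the form $L^{-}(S,s,q)$ and $L^{+}(S,s,q)$, respectively. So $h_{S}$ is of Baire class 1 by \cite[24.10]{kechris}.

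Finally, let $D$ be countable. Then $f_{z}=h_{S}$ on $D$ for comeagre many $z\in[S]$. If $S$ is full, such a $z$ passes through any prescribed root. So $(h_{S},x)$ is a blind spot by \eqref{paths}.
\end{proof}

Theorem~\ref{algo} and Lemma~\ref{generic} give (e)$\Rightarrow$(a), so the five conditions of Theorem~\ref{mainthm} are equivalent. We have also proved the following.
\begin{cor}\label{witness}
An analytic task has a blind spot if and only if some $T_{x}$ has a full balanced subtree.
\end{cor}

\subsection{A functional below all hard tasks}\label{weakest}
We now prove the final sentence of Theorem~\ref{mainthm}. By \eqref{finite}, being a full balanced subtree of $T_{x}$ is arithmetical in $x$ and $c$. By Corollary~\ref{witness} and (K3), it therefore suffices to prove the following.

\begin{thm}\label{grill}
If $S\subseteq T_{x}$ is full and balanced, then every realiser $\Phi$ computes $\E$, given $S$, $x$, and $\exists^{2}$.
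\end{thm}
\begin{proof}
Write $h:=h_{S}$. A \emph{demand} is a tuple $\theta=(s,r,r',\pm)$ with $s\in S$ and rationals $r<r'$.
\begin{itemize}
\item For the sign $+$, put $L_{\theta}:=L^{+}(S,s,r')$ and say that a node $u$ \emph{meets $\theta$ at $t$} if $\pi_{u}(t)>r$.
\item For the sign $-$, put $L_{\theta}:=L^{-}(S,s,r)$ and say that $u$ \emph{meets $\theta$ at $t$} if $\pi_{u}(t)<r'$.
\end{itemize}

\begin{claim}\label{meet}
Let $z\in[S]$ and $f_{z}(t)\ne h(t)$. Then there is a demand $\theta$ with $t\in L_{\theta}$ that only finitely many initial segments of $z$ meet at $t$.
\end{claim}
Indeed, if $f_{z}(t)<h(t)$, pick rationals $r,r'$ with $f_{z}(t)<r<r'$ and $r'\in A^{+}(t)$. Let $s$ witness the latter and take $\theta=(s,r,r',+)$. The other case is symmetric.

\medskip

Now let $v\in S$ and let $\theta$ be a demand. As $S$ is balanced, for each $t\in L_{\theta}$ some proper extension of $v$ in $S$ meets $\theta$ at $t$. This is an open condition on $t$, and $L_{\theta}$ is compact. So there is a finite non-empty set $U(v,\theta)\subset S$ of proper extensions of $v$ such that, for each $t\in L_{\theta}$, some element of $U(v,\theta)$ meets $\theta$ at $t$. We can find such a set using $S$ and $\exists^{2}$.

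List the demands as $\theta_{0},\theta_{1},\dots$. Let $U_{n}(v)$ be the finite set of last terms of all chains
\[
u_{0}\in U(v,\theta_{0}),\quad u_{1}\in U(u_{0},\theta_{1}),\quad\dots,\quad u_{n}\in U(u_{n-1},\theta_{n}).
\]
Call $u\in U_{n}(v)$ \emph{good for $(v,n,t)$} if, for each $j\leq n$ with $t\in L_{\theta_{j}}$, some $w$ with $v\subsetneq w\subseteq u$ meets $\theta_{j}$ at $t$. By construction, a good node exists for all $v$, $n$, and $t$.

Define finite sets by $V_{0}:=\{\langle0\rangle\}$ and $V_{n+1}:=\{\langle n+1\rangle\}\cup\bigcup_{v\in V_{n}}U_{n}(v)$. Let $o_{n,0},o_{n,1},\dots$ list, with repetitions, the finitely many maps $o$ on $V_{n}$ that satisfy $o(v)\in U_{n}(v)$ for all $v$. We use these maps in two ways.
\begin{itemize}
\item For $m\in\N$ and $y\in\N^{\N}$, put $v_{m}:=\langle m\rangle$ and $v_{n+1}:=o_{n,y(n)}(v_{n})$ for $n\geq m$. These nodes determine a path $z(m,y)\in[S]$ through $\langle m\rangle$.
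\item For $t\in[0,1]$, let $a_{t}(n)$ be the least $j$ such that $o_{n,j}(v)$ is good for $(v,n,t)$ for all $v\in V_{n}$.
\end{itemize}
Both $z(m,y)$ and $a_{t}$ are uniformly computable in $S$ and $\exists^{2}$. By Claim~\ref{meet}, we have for all $m$:
\begin{equation}\label{often}
\text{if $y(n)=a_{t}(n)$ for infinitely many $n$, then }f_{z(m,y)}(t)=h(t).
\end{equation}

Finally, suppose that the set $N_{y}$ is given, and let $k\in\N$. We compute the function $g_{k}:=f_{z(y(k),y)}$ as follows. On input $t$, use $\exists^{2}$ to check whether some finite modification of $a_{t}$ lies in $N_{y}$. If so, we recover $y$ from this element of $N_{y}$ and compute $g_{k}(t)$ from its definition. If not, then $y(n)=a_{t}(n)$ infinitely often, and $g_{k}(t)=h(t)$ by \eqref{often}.

By \eqref{paths}, the answer $y(k)$ is wrong for $(g_{k},x)$. Hence the sequence $\lambda k.\Phi(g_{k},x)$ belongs to $N_{y}$, and we recover $y$ from it.
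\end{proof}
This completes the proof of Theorem~\ref{mainthm}.

\subsection{Jordan realisers and zero-one laws}\label{jordan}
We now turn to regulated functions and prove Theorem~\ref{second}. First of all, the upper bounds follow from the next lemma, which uses methods from \cite{NS1,NS2}.

\begin{lemma}\label{upper}
Given $\exists^{2}$, the following hold.
\begin{enumerate}
\item Every Jordan realiser computes a code for $f$ from a regulated function $f$.
\item Every weak Jordan realiser computes a code for $f$ from $f\in BV$ and $V_{0}^{1}(f)$.
\item The functional $\Omega_{1}$ computes a weak Jordan realiser.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the one-sided limits of $f$ are computable from its values on the rationals. For each $k$, the set of points at which $f$ differs from a one-sided limit by more than $2^{-k}$ is finite. Its characteristic function is in $BV$, so we can list this set by (J1). We obtain a table, and hence a code. For (2), apply (J1) to the two monotone functions to obtain a table.

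For (3), let $v(t)$ be the variation of $f$ over the rationals in $[0,t]$. By (J1) we can list a countable set $D$ containing the rationals in $[0,1]$ and the discontinuities of $v$. At $t\notin D$, the two one-sided limits of $f$ coincide. Call such a $t$ a \emph{spike} if its \emph{height} $d(t):=|f(t)-f(t+)|$ is positive. Then $V_{0}^{1}(f)$ equals the variation of $f$ over $D$ plus $2\sum_{t\notin D}d(t)$.

List the spikes by decreasing height, and from left to right in case of ties. This is the only list of spikes that is so ordered and accounts for the whole sum, a property which is decidable from $f$, $V_{0}^{1}(f)$, and $\exists^{2}$. So $\Omega_{1}$ finds the list, via a canonical binary coding. We obtain a table for $f$, from which we compute the variation $w(t)$ of $f$ on $[0,t]$. The functions $w$ and $w-f$ are non-decreasing.
\end{proof}

Secondly, the lower bounds rest on two lemmas. In the first, $I$ stands for $2^{\N}$ or $\N\times2^{\N}$. We call a family $(g_{i})_{i\in I}$ of functions \emph{sparse over} a Borel function $h$ if the map $(i,t)\mapsto g_{i}(t)$ is Borel and, for each $t$, only countably many $i$ satisfy $g_{i}(t)\ne h(t)$.

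\begin{lemma}\label{needle}
Let $(g_{i})_{i\in I}$ be sparse over $h$. Then $\exists^{2}$ and a real compute, uniformly in $X\subset I$ with at most one element, the function $g_{i}$ if $X=\{i\}$ and the function $h$ if $X=\emptyset$.
\end{lemma}
\begin{proof}
By the Lusin-Novikov theorem (\cite[18.10]{kechris}), there are Borel maps $i_{k}:[0,1]\to I$ such that $g_{i}(t)\ne h(t)$ implies $i=i_{k}(t)$ for some $k$. On input $t$, return $g_{i_{k}(t)}(t)$ if some $i_{k}(t)$ lies in $X$, and $h(t)$ otherwise. This is computable by (K1).
\end{proof}

\begin{lemma}\label{sparse}
Suppose that the inputs of an analytic task are regulated, and let $S\subseteq T_{x}$ be full and balanced. Then there is a family $(g_{n,y})$, indexed by $\N\times2^{\N}$ and sparse over $h_{S}$, such that $(g_{n,y},x)$ is an input for which $n$ is wrong.
\end{lemma}
\begin{proof}
Write $h:=h_{S}$. If a one-sided limit of $h$ did not exist, a countable set would witness this. On that set $h$ agrees with some regulated $f_{z}$ by Lemma~\ref{generic}, which is absurd. So $h$ is regulated.

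Put $\Delta_{z}:=\{t:f_{z}(t)\ne h(t)\}$. For comeagre many $z\in[S]$, the functions $f_{z}$ and $h$ agree on the rationals. They then agree wherever both are continuous, so $\Delta_{z}$ is countable. For such $z$, Lemma~\ref{generic} shows that $\{z':\Delta_{z}\cap\Delta_{z'}\ne\emptyset\}$ is meagre. The relation $\Delta_{z}\cap\Delta_{z'}\ne\emptyset$ is analytic, so it has the Baire property. By the Kuratowski-Ulam theorem (\cite[8.41]{kechris}), it is meagre in $[S]^{2}$.

Let $Z_{n}$ be the non-empty clopen set of paths of $S$ through $\langle n\rangle$. Apply Mycielski's theorem (\cite[19.1]{kechris}) in the perfect Polish space $Z_{n}\times2^{\N}$ and project to the first coordinate. This yields a continuous map $y\mapsto z_{n}(y)$ from $2^{\N}$ to $Z_{n}$ such that $\Delta_{z_{n}(y)}\cap\Delta_{z_{n}(y')}=\emptyset$ for $y\ne y'$. Put $g_{n,y}:=f_{z_{n}(y)}$. For each $t$ and $n$, at most one $y$ satisfies $g_{n,y}(t)\ne h(t)$, so the family is sparse.
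\end{proof}

Thirdly, we locate all analytic tasks on regulated functions.
\begin{thm}\label{regulated}
Consider an analytic task whose inputs are regulated. Modulo $\exists^{2}$ and a real, the following hold.
\begin{enumerate}
\item Every Jordan realiser computes a realiser for the task.
\item If the task has a blind spot, then every realiser computes a weak Cantor realiser. If the task is moreover an operation, it computes $\Omega_{1}$.
\item If some \textbf{input} is a blind spot, then every realiser computes a Jordan realiser. For operations, the converse also holds.
\end{enumerate}
\end{thm}
\begin{proof}
Item (1) follows from Lemmas~\ref{upper} and~\ref{codes}.

\medskip

For (2), let $\Phi$ be a realiser. By Corollary~\ref{witness} and Lemmas~\ref{sparse} and~\ref{needle}, we can perform the following procedure:
\begin{equation}\label{avoid}
\text{from a singleton $\{(n,y)\}$, compute the number }\Phi(g_{n,y},x),\text{ which is not $n$}.
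\end{equation}
Suppose that $\Phi$ is an operation, so that its values are $0$ and $1$. Given a singleton $\{y\}\subset2^{\N}$ and $k\in\N$, we can decide membership in $\{(y(k),y)\}$. Then \eqref{avoid} returns $1-y(k)$. Thus we compute $\Omega_{1}$.

In the general case, let $Y$ be a bijection from $A\subset[0,1]$ to $\N$, and let $a_{k}\in A$ be the element with $Y(a_{k})=k$. We construct nested closed rational intervals $I_{k}$, starting from $I_{0}=[0,1]$. Given $I_{k}$, choose effectively a sequence of disjoint closed rational subintervals $J_{0},J_{1},\dots$, each of at most half its length. Put $n(a):=n$ if $a\in J_{n}$, and $n(a):=0$ if there is no such $n$. Let $b(a)$ be the lexicographically largest binary expansion of $a$.

Membership in $\{(n(a_{k}),b(a_{k}))\}$ is decidable from $A$, $Y$, and $\exists^{2}$. So \eqref{avoid} provides $m\ne n(a_{k})$, whence $a_{k}\notin J_{m}$. Put $I_{k+1}:=J_{m}$. The point in $\bigcap_{k}I_{k}$ lies outside $A$, as required.

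\medskip

For (3), let the input $(h,x)$ be a blind spot, let $\Phi$ be a realiser, and put $n:=\Phi(h,x)$. Consider the auxiliary operation that has value $1$ at $(h,x)$, has value $0$ at those $(f,x)$ for which $n$ is wrong, and has no other inputs. It is analytic and has the blind spot $(h,x)$. By Corollary~\ref{witness}, its tree $T_{x}$ has a full balanced subtree $S$. All paths through $\langle0\rangle$ give the function $h$, so $h_{S}=h$. All paths through $\langle1\rangle$ give functions for which $n$ is wrong in the original task.

Now let $X\subset2^{\N}$ have at most one element. Apply Lemmas~\ref{sparse} and~\ref{needle} to the auxiliary operation and the set $\{1\}\times X$. We obtain a function $f$ such that $X=\emptyset$ if and only if $\Phi(f,x)=n$. So $\Phi$ computes $\Omega_{b}$, and hence a Jordan realiser by (J2).

Conversely, if no input of an operation is a blind spot, then the operation is a countably based partial functional. Suppose that it computed a Jordan realiser, and hence $\Omega_{b}$. Apply Lemma~\ref{support}(1) to the computation of $\Omega_{b}(\emptyset)$. Any singleton outside the resulting countable set is then declared empty, a contradiction.
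\end{proof}

Finally, we obtain Theorem~\ref{second}. As in \cite{NS3}, a task is \emph{equivalent} to the (weak) Jordan realisers if each of the latter computes a realiser for the task, and each realiser for the task computes one of them. Here we allow $\exists^{2}$ and a real parameter.

\begin{cor}\label{zeroone}~
\begin{enumerate}
\item Let $\mathcal C$ be $BV$ or the class of regulated functions, and let $P\subseteq\N^{\N}$. A $\Sigma^{1}_{1}(c)$-task with $\D=\mathcal C\times P$ either has a realiser computable in $\exists^{2}$ and $c$, or is equivalent to the Jordan realisers.
\item Suppose that in each input $(f,x)$ of a $\Sigma^{1}_{1}(c)$-operation we have $f\in BV$, and that $x$ includes the number $V_{0}^{1}(f)$. Then the operation is either computable in $\exists^{2}$ and $c$, or equivalent to the weak Jordan realisers.
\end{enumerate}
\end{cor}
\begin{proof}
If there is no blind spot, Theorem~\ref{mainthm} applies. So let $(h,x)$ be a blind spot. In (1), we have $x\in P$, and $h$ agrees on each countable set with a member of $\mathcal C$. Non-membership in $\mathcal C$ is always witnessed on a countable set, so $h\in\mathcal C$. Thus $(h,x)$ is an input, and items (1) and (3) of Theorem~\ref{regulated} apply. In (2), combine Theorem~\ref{regulated}(2) with Lemmas~\ref{upper} and~\ref{codes}.
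\end{proof}

To classify an analytic task on $BV$, it therefore suffices to check whether it has a blind spot. Moreover, the strength found for Jordan realisers in \cite[Corollary 3.11 and Theorem 3.12]{NS1} belongs to \emph{every} hard task in Corollary~\ref{zeroone}(1). Given a real parameter, each of its realisers decides $\Sigma^{1}_{2}$-formulas with the help of $\Sus^{2}$. With the help of $\exists^{2}$ and a well-ordering of $[0,1]$, it computes Kleene's $\exists^{3}$.

\subsection{Jordan realisers and compact classes}\label{compact}
Jordan realisers also arise well beyond the regulated functions. Consider a class of Baire 1 functions that is compact in the topology of pointwise convergence, that is, a \emph{Rosenthal compactum}. We use the following theorem of Argyros, Dodos, and Kanellopoulos (\cite{ADK}), which refines a result of Todor\v{c}evi\'{c} (\cite{todo}).
\begin{enumerate}
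\item[(ADK)] Let $h$ be a non-$G_{\delta}$ point of a separable Rosenthal compactum $\K$. Then there are $f_{s}\in\K$, for $s\in2^{<\N}$, such that the pointwise limit $g_{y}:=\lim_{k}f_{\overline{y}k}$ exists and differs from $h$ for all $y\in2^{\N}$, and each neighbourhood of $h$ contains $g_{y}$ for all but finitely many $y$.
\end{enumerate}

\begin{cor}
Let $\K$ be an analytic class of Baire 1 functions on $[0,1]$ that is pointwise compact. The following are equivalent.
\begin{itemize}
\item Every analytic task whose input functions lie in $\K$ has a realiser computable in $\exists^{2}$ and a real.
\item The space $\K$ is first countable.
\end{itemize}
If these conditions fail and $\K$ is separable, there is $h\in\K$ such that deciding whether $f=h$, for $f\in\K$, computes a Jordan realiser, given $\exists^{2}$ and a real.
\end{cor}
\begin{proof}
Let $\K$ be first countable and consider any pair $(h,x)$. If $h\notin\K$, then no member of $\K$ agrees with $h$ on a suitable finite set, as $\K$ is closed. If $h\in\K$, then no other member agrees with $h$ on a suitable countable set. So no task on $\K$ has a blind spot, and Theorem~\ref{mainthm} applies.

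If $\K$ is not first countable, then by compactness some $h\in\K$ is not a $G_{\delta}$ point. So $h$ agrees on each countable set with another member of $\K$. Deciding whether $f=h$ is an analytic operation by the proof of Lemma~\ref{codes}, and it has a blind spot at $h$. If $\K$ is separable, the family $(g_{y})$ from (ADK) is sparse over $h$. By Lemma~\ref{needle} the operation computes $\Omega_{b}$, and (J2) applies.
\end{proof}
For instance, Helly's space of non-decreasing maps from $[0,1]$ to $[0,1]$ is first countable, whereas $\{f:|f(0)|+V_{0}^{1}(f)\leq1\}$ is not. This accounts for the contrast between monotone functions and $BV$ in \cite{NS1}.

\subsection{The limits of the main theorem}\label{limits}
First of all, the abyss is not empty for Baire class 2. The notions of Section~\ref{prelim} extend to this class if codes are taken to be double sequences of polynomials with an iterated pointwise limit.

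\begin{thm}
There is a $\Sigma^{1}_{1}$-operation on Baire 2 functions that is computable in $\Sus^{2}$, but not in $\exists^{2}$ and any real.
\end{thm}
\begin{proof}
By a theorem of Kleene (see \cite{sacks}), there is a $\Pi^{0}_{1}$-set $R\subseteq\N^{\N}\times\N^{\N}$ such that each section $R_{x}$ is non-empty and has no $\Delta^{1}_{1}(x)$-element. Identify $\N^{\N}$ with the irrationals in $[0,1]$ via continued fractions. Then $R_{x}$ is a $G_{\delta}$-set, and $\exists^{2}$ computes from $x$ a code for its characteristic function $\chi_{x}$. Define $\Phi(0,x):=0$ and $\Phi(\chi_{x},x):=1$, where the first argument $0$ is the zero function.

The Suslin functional computes $\Phi$ by finding a point of $R_{x}$ and evaluating the input there. Now consider an algorithm that uses $\exists^{2}$ and a real $c$, and that terminates on the input $(0,c)$. By (K1), it only evaluates the function at $\Delta^{1}_{1}(c)$-points, and these lie outside $R_{c}$. So it returns the same value on $(\chi_{c},c)$, and it does not compute $\Phi$.
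\end{proof}

Secondly, definability cannot be dropped, even on $BV$.
\begin{thm}
There is an operation on $BV$ that has no blind spot and is not computable in any functional of type two.
\end{thm}
\begin{proof}
Fix distinct points $t_{\alpha}\in[0,1]$ for $\alpha<\omega_{1}$. For $f\in BV$, let $\Phi(f)$ be the first $t_{\alpha}$ at which $f$ is continuous. No functional of type two finds a point of continuity for all $f\in BV$, by \cite[Theorems 3.14 and 3.15]{NS1}.

If $h\notin BV$, then no member of $BV$ agrees with $h$ on a suitable countable set. If $h\in BV$ and $\Phi(h)=t_{\alpha}$, then $\Phi(f)=t_{\alpha}$ for all $f\in BV$ that agree with $h$ on the rationals and on $\{t_{\beta}:\beta\leq\alpha\}$. So there is no blind spot.
\end{proof}

Finally, the same proof shows that Theorem~\ref{mainthm} does not extend to problems that ask for one real among many. Finding a point of continuity of $f\in BV$ is easy on codes, and countably many values of $f$ always certify an answer. Nonetheless, no functional of type two solves this problem.

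\end{document}
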